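\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\matB}{\mathcal{B}}

\begin{document}
\title{Exact compression of many-body quantum metrology to two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any measurement on the ground state of the transverse-field Ising chain of $N$ spins, including the one that is optimal for estimating the coupling, can be simulated without error on two qubits that interact with the same unknown coupling. In the local estimation regime one outcome costs on average fewer than 66 Ramsey experiments of duration $O(N)$. The whole record of $\nu$ repetitions costs an interaction time $O(N\sqrt\nu)$, which we prove optimal for any number of qubits. If the coupling is only known to lie in a bounded interval, an error $\epsilon$ is reached at the price of a factor $\ln(1/\epsilon)$. In comparison, the known matchgate compression approximates a single observable on $\log_2N+2$ qubits, in a time $\gg\nu N^2$ and with $O(\nu N^5)$ steps. Our construction rests only on analyticity in the coupling, and it extends to ground states and thermal states of interacting Hamiltonians.
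\end{abstract}
\maketitle

\section{Introduction}

Quantum metrology asks how precisely a parameter of a Hamiltonian can be inferred with a given number of probes and a given time~\cite{GLM}. One route to high precision uses a many-body ground state near a phase transition, where the state is very sensitive to the parameter~\cite{Zanardi,Invernizzi}. For an Ising chain of $N$ spins this gives a squared error of order $N^{-2}$ for the coupling $J$, although the time needed to prepare the state must be counted as well~\cite{Rams}.

Boyajian, Skotiniotis, D\"ur and Kraus~\cite{BSDK} showed that such an experiment can be run in compressed form, on a small device in which two qubits interact with the unknown strength $J$. Using matchgate compression~\cite{JKMW,Kraus}, they approximate the statistics of one fermionic mode with $\log_2N+2$ qubits. Each repetition takes an interaction time $T\gg N^2$ and $O(N^5)$ Trotter steps. They also argued that the optimal measurement cannot be compressed, because it reads out all $N$ spins.

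Other techniques can reduce some of these costs. Local adiabatic schedules prepare critical probes in a time of the order of the inverse gap~\cite{Andre}, which is $N$ here. Quantum signal processing~\cite{LowChuang} gives access to free-fermion correlation matrices on polylogarithmically many qubits~\cite{Stroeks}. A compressed protocol built from these tools remains approximate, is tied to free fermions, and pays for every repetition separately. Tang \emph{et al.}~\cite{Tang} compress the Fisher information of a pure phase-encoded state into one qubit and a classical record, but they start from the large state and do not aim to preserve its statistics. Finally, one may estimate $J$ and simulate the chain classically at the estimated value. For $\nu$ repetitions this guarantees an error $\epsilon$ in a time of order $N\sqrt\nu/\epsilon$, and it does not give exact samples.

In this paper we prove that two qubits reproduce \emph{every} measurement on the chain \emph{exactly}, provided $J$ lies in a known narrow window. The mean number of uses of the interaction is bounded by an absolute constant. The interaction time for $\nu$ repetitions is $O(N\sqrt\nu)$, and we determine, up to a constant factor, how the optimal time grows with the width of the window. Without a narrow window the time is $O(N\sqrt\nu\ln(1/\epsilon))$. The same protocol applies to interacting ground states, to thermal states, and to the output of any sensing circuit.

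Our method belongs to the theory of Bernoulli factories, which turn coins of unknown bias into other coins~\cite{KO}. Nacu and Peres~\cite{NP} showed that analytic functions with values in $(0,1)$ can be realized quickly. Dale, Jennings and Rudolph~\cite{DJR} showed that quantum coins can also realize functions with zeros. Lee and Wadhwa~\cite{LW} recently combined a factory with rejection sampling to simulate measurements on a particular family of states. The cost in the general theorems of Refs.~\cite{NP,DJR} depends on the function. A many-body measurement, however, has exponentially many outcomes, whose probabilities can be tiny and can vanish to high order. Our main technical contribution is a factory whose cost is independent of all of this.

Two limitations should be kept in mind. As in Ref.~\cite{BSDK}, the simulation does not estimate $J$ better than a direct two-qubit experiment of the same duration could. Moreover, the control of the two qubits requires a classical side computation. For the optimal measurement on the Ising chain its cost is linear in the length of the output, but for general probes and measurements we make no claim of classical efficiency.

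Section~\ref{s:background} fixes the setting and collects the tools. Section~\ref{s:main} states the results, constructs the protocol and proves the lower bounds, and Sec.~\ref{s:conclusion} concludes. The appendices treat the tail of the running time, general probes, and the side computation.

\section{Background}
\label{s:background}

We first specify the task and the resources. We then recall what we need about exact sampling, the Ising chain, and its use as a probe.

\subsection{Notation}

The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The positive constants $c$ and $C$, and those implied by $O$ and $\Omega$, are absolute. Probes are finite dimensional, and a measurement is a finite set of operators $E_x\ge0$ that sum to the identity. Since $\sum_xe^{i\phi_x}E_x$ is a contraction for any phases $\phi_x$, every matrix $A$ obeys
\begin{equation}
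\sum_x|\tr(E_xA)|\le\|A\|_1 .
\label{e:povm}
\end{equation}
The error of a simulation is the total variation distance between its output and the target distribution.

\subsection{General setting}

We use the resources of Ref.~\cite{BSDK}. The only operation that depends on $J$ is the Ising evolution $e^{-iJtX\otimes X}$ of a pair of qubits for a time $t$ of our choice. Known gates, measurements and classical processing are free and are taken to be exact. The \emph{interaction time} $T$ is the sum of all the times $t$. Given the description of a family of states $\rho(J)$ and of a measurement, the task is to output $x$ with probability $\tr[E_x\rho(J)]$ without knowing $J$.

Our protocols use a single kind of circuit, which we call a \emph{Ramsey run}. Two qubits are prepared in $\ket0\ket+$ and interact for a time $t$. The gate $e^{i(J_0t-\varphi)X}$ is then applied to the first qubit, with known $J_0$ and $\varphi$, and this qubit is measured. The outcome $1$, called success, has probability
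\begin{equation}
\sin^2[(J-J_0)t+\varphi].
\label{e:ramsey}
\end{equation}

\subsection{Exact sampling}

We use three standard devices. The first is rejection sampling. Let $P_x\le m_x$, where $P_x$ is a probability distribution, and put $M=\sum_xm_x$. In one round we draw $x$ with probability $m_x/M$ and accept it with probability $P_x/m_x$. A round accepts with probability $1/M$, and the first accepted value has distribution $P_x$.

The second is early stopping. A product of probabilities is realized by making one test for each factor and stopping at the first failure. If every test fails with probability at least $p$, at most $1/p$ tests are made on average, however many factors there are.

The third is Poisson thinning~\cite{BPR}. If the number of tests is Poisson distributed with mean $\mu$ and each fails with probability $p$, then none fails with probability $e^{-\mu p}$.

\subsection{Ising Hamiltonian}

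For even $N\ge4$ and a known field $B>0$, consider
\begin{equation}
H(J)=-J\sum_{j=0}^{N-1}X_jX_{j+1}-B\sum_{j=0}^{N-1}Z_j
\end{equation}
with Jordan--Wigner boundary conditions. Let $b_j$ be the fermionic mode of momentum $\xi_j=2\pi j/N$. The probe of Ref.~\cite{BSDK} is the even-parity ground state
\begin{equation}
\ket{\Psi(J)}=\prod_{j=1}^{N/2-1}\Big(\cos\frac{\theta_j}2+i\sin\frac{\theta_j}2\,b_j^\dagger b_{-j}^\dagger\Big)\ket{\mathrm{vac}},
\label{e:state}
\end{equation}
where
\begin{gather}
\cos\theta_j=\frac{B-J\cos\xi_j}{\omega_j},\qquad
\sin\theta_j=-\frac{J\sin\xi_j}{\omega_j},\nonumber\\
\omega_j^2=(J-Be^{i\xi_j})(J-Be^{-i\xi_j}).
\label{e:angles}
\end{gather}
Differentiating with respect to $J$ gives
\begin{equation}
\theta_j'=-\frac{d_j}{\omega_j^2},\qquad d_j\equiv B\sin\xi_j .
\label{e:derivative}
\end{equation}
From $\sin\xi_j\ge4\min(j,N/2-j)/N$ we also have
\begin{equation}
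d_j\ge\frac{4B}N,\qquad \sum_{j=1}^{N/2-1}d_j^{-2}\le\frac{\pi^2N^2}{48B^2}.
\label{e:dj}
\end{equation}

\subsection{Metrology}

After $\nu$ repetitions, a locally unbiased estimator has squared error $\delta J^2\ge1/(\nu\mathcal I)$, where $\mathcal I$ is the quantum Fisher information~\cite{BC}. The state in Eq.~\eqref{e:state} is a product over pairs of modes, so $\mathcal I=\sum_j(\theta_j')^2$. At the critical point $J=B$,
\begin{equation}
\mathcal I=\frac1{4B^2}\sum_{j=1}^{N/2-1}\cot^2\frac{\pi j}N=\frac{(N-1)(N-2)}{24B^2}.
\label{e:qfi}
\end{equation}
The occupations $b_j^\dagger b_j$, $1\le j<N/2$, are independent bits with means $\sin^2(\theta_j/2)$. For $J\ne0$ the $j$th bit has Fisher information $(\theta_j')^2$, so reading all of them is an optimal measurement. The observable compressed in Ref.~\cite{BSDK} is $\matB=b_1^\dagger b_1$. For large $N$ it carries a fraction $6/\pi^2$ of Eq.~\eqref{e:qfi}.

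\section{Compressed metrology with two qubits}
\label{s:main}

The cost of our protocol is governed by a single number. We say that a family of states \emph{has radius $R$ at $J_0$} if it continues holomorphically to a neighborhood of the disc $|z-J_0|\le R$ and satisfies, on this disc,
\begin{equation}
\|\rho(z)\|_1\le\exp\big(|z-J_0|^2/R^2\big).
\label{e:radius}
\end{equation}
Such a family also has every smaller radius. Since the trace norm is multiplicative, $\rho^{\otimes\nu}$ has radius $R/\sqrt\nu$. We shall prove the following two general statements.

\medskip\noindent\textbf{Result 1.} \emph{Let $\rho$ have radius $R$ at $J_0$. For every measurement there is a two-qubit protocol that, for all $|J-J_0|\le R/48$, outputs $x$ with probability exactly $\tr[E_x\rho(J)]$. It makes a random number $n$ of Ramsey runs, each of duration at most $12\pi/R$, with}
\begin{equation}
\mathbb E\,n<66,\qquad \Pr(n>k)\le Ce^{-ck}.
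\label{e:runs}
\end{equation}

\noindent\textbf{Result 2.} \emph{Let $\rho$ have radius $R$ at every point of a bounded interval $I$, and let $0<\epsilon\le1/2$. Every measurement can be simulated on two qubits with error at most $\epsilon$ for all $J\in I$. The worst-case interaction time is $O(R^{-1}\ln(1/\epsilon))$, and the number of runs is $O(K^2+K\ln(1/\epsilon))$ with $K=\ln(2+|I|/R)$.}

\medskip
To apply them to the Ising chain, we show that the state in Eq.~\eqref{e:state} has radius $2B/N$ at every real $J_0$. Let $y=\im z$ with $|y|\le2B/N$, so that $|y|\le d_j/2$. The zeros of $\omega_j^2$ have imaginary parts $\pm d_j$. Hence $\theta_j$ is holomorphic in this strip, and $|\omega_j^2|\ge d_j^2-y^2\ge3d_j^2/4$. Integrating Eq.~\eqref{e:derivative} vertically from the real axis gives $|\im\theta_j|\le4|y|/(3d_j)$.

In a fixed basis the density matrix of the $j$th pair is $vv^{\mathsf T}$, with $v=(\cos\frac{\theta_j}2,\sin\frac{\theta_j}2)^{\mathsf T}$. For complex $\theta_j$ its trace norm is $\|v\|^2=\cosh(\im\theta_j)$. With $\cosh s\le e^{s^2/2}$ and Eq.~\eqref{e:dj} we obtain
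\begin{equation}
\ln\|\rho(z)\|_1\le\frac{8y^2}9\sum_jd_j^{-2}\le\frac{\pi^2N^2y^2}{54B^2}\le\frac{N^2y^2}{4B^2},
\end{equation}
which implies Eq.~\eqref{e:radius} with $R=2B/N$. This has the following consequence.

\medskip\noindent\textbf{Result 3.} \emph{Consider $\nu$ repetitions of any measurement on $\ket{\Psi(J)}$, and let $1\le\kappa\le\sqrt\nu$.}

\emph{(a) On any window $|J-J_0|\le\kappa B/(24N\sqrt\nu)$, two qubits generate the whole record exactly. On average they use $O(\kappa^2)$ runs and an interaction time $O(\kappa N\sqrt\nu/B)$.}

\emph{(b) On any bounded interval, two qubits generate the whole record with error $\epsilon$ in a worst-case interaction time $O(N\sqrt\nu\ln(1/\epsilon)/B)$.}

\medskip
Part (b) is Result 2 with $R=2B/(N\sqrt\nu)$. For part (a), divide the repetitions into $O(\kappa^2)$ blocks of at most $\nu/\kappa^2$ copies. Each block has radius $2\kappa B/(N\sqrt\nu)$, and we apply Result 1 to each block. In part (b), and in part (a) with $\kappa=1$, the measurement may also act jointly on all copies.

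Neither more qubits nor a restriction to the observable $\matB$ would help much.

\medskip\noindent\textbf{Result 4.} \emph{Consider a protocol, on any number of qubits, that simulates $\nu$ measurements of $\matB$.}

\emph{(a) If it is exact on the window of Result 3(a) with $J_0=B$, then its mean interaction time is $\Omega(\kappa N\sqrt\nu/B)$ for some $J$ in the window.}

\emph{(b) If its error is at most $\epsilon$ for all $|J-B|\le B/N$, with $\epsilon$ below an absolute constant, then its worst-case interaction time obeys}
\begin{equation}
T\ge c\,\frac NB\Big[\sqrt{\nu\ln(1/\epsilon)}+\ln(1/\epsilon)\Big].
\label{e:lower}
\end{equation}

Thus Result 3(a) is optimal in $N$, $\nu$ and $\kappa$ simultaneously. Result 3(b) is optimal if either $\nu$ or $\epsilon$ is fixed, and it is always within a factor $O(\sqrt{\ln(1/\epsilon)})$ of the optimum.

Free fermions entered only through the value of $R$. For other probes we prove the following in Appendix~\ref{a:probes}.

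\medskip\noindent\textbf{Result 5.} \emph{Let $H(J)=H_0+JV$ be any Hamiltonian.}

\emph{(a) Suppose that the ground state at $J_0$ is unique, with gap $\Delta$. Suppose also that the ground energy is twice differentiable, with second derivative at most $\chi$ in modulus, for $|J-J_0|\le r=\sqrt{2\Delta/\chi}$. Then the ground state has radius $r/40$ at $J_0$.}

\emph{(b) Suppose that the second derivative of the free energy at inverse temperature $\beta$ is at most $\chi$ in modulus for $|J-J_0|\le r=\sqrt{2/(\beta\chi)}$. Then the thermal state has radius $r/3$ at $J_0$.}

\emph{(c) The output state of any protocol whose interaction time never exceeds $\tau$ has radius $1/(3\tau)$ everywhere.}

\medskip
A general ground-state experiment is therefore compressed to two qubits in a time $O(\sqrt{\chi/\Delta})$. This bound involves only the gap and the susceptibility, and not the dimension or the norm of $V$. Part (c) shows that, locally, Ramsey runs reproduce the full statistics of any entangled or adaptive strategy with a constant overhead in the mean interaction time.

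\subsection{Compressed circuit for an arbitrary measurement}
\label{s:circuit}

We begin the proof of Result 1 by reducing it to two kinds of elementary tests. Put $u=2(J-J_0)/R$, so that $|u|\le1/24$, and let
\begin{equation}
P_x(w)=\tr[E_x\rho(J_0+Rw/2)].
\end{equation}
By Eqs.~\eqref{e:povm} and \eqref{e:radius}, $\sum_x|P_x(w)|\le e$ for $|w|\le2$. Define
\begin{equation}
m_x=\frac1\pi\int_0^{2\pi}|P_x(2e^{i\phi})|\,d\phi .
\label{e:envelope}
\end{equation}
Then $M=\sum_xm_x\le2e$, and Cauchy's formula gives $|P_x(w)|\le m_x$ for $|w|\le1$. The weights $m_x$ do not depend on $J$. Rejection sampling therefore needs at most $2e$ rounds on average, whatever the number of outcomes.

It remains to accept a proposed $x$ with probability $f(u)$, where $f=P_x/m_x$. This function is holomorphic near the closed unit disc and satisfies $|f|\le1$ on it. It is nonnegative on $[-1,1]$ and does not vanish identically. Its nonreal zeros thus come in conjugate pairs, and its zeros in $(-1,1)$ have even order. We list the zeros in $|w|<1/4$, with multiplicity, as $w_1,\bar w_1,\dots,w_D,\bar w_D$. Writing $w_l=u_l+iv_l$, we set
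\begin{align}
q_l(w)&=\frac{\sin[2(w-w_l)]\,\sin[2(w-\bar w_l)]}{\cosh^2(2v_l)}\nonumber\\
&=\tanh^2(2v_l)+\frac{\sin^2[2(w-u_l)]}{\cosh^2(2v_l)} .
\label{e:q}
\end{align}
For $|w|<1/4$ the arguments of the sines have modulus below one. Hence $h=f/\prod_lq_l$ is holomorphic and has no zeros in this disc, and it is positive on its real diameter.

The important point is that $|h|\le1$ there, regardless of $D$. On the unit circle $|w-w_l|$ and $|w-\bar w_l|$ are at least $3/4$, so the maximum principle gives
\begin{equation}
\bigg|\frac{f(w)}{\prod_l(w-w_l)(w-\bar w_l)}\bigg|\le\Big(\frac43\Big)^{2D}
\end{equation}
for $|w|\le1$. For $|\zeta|\le1$ the sine series gives $|\sin\zeta|\ge(2-\sinh1)|\zeta|\ge\frac45|\zeta|$. Also $\cosh(2v_l)\le\cosh\frac12<\frac65$. For $|w|<1/4$ it follows that
\begin{equation}
|q_l(w)|\ge\Big(\frac43\Big)^2|w-w_l|\,|w-\bar w_l| ,
\end{equation}
and the last two inequalities yield $|h|\le1$. We may therefore write
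\begin{equation}
f(w)=e^{-\Phi(w)}\prod_{l=1}^Dq_l(w),\qquad \Phi(w)=\sum_{k\ge0}\Phi_kw^k,
\label{e:factor}
\end{equation}
with real $\Phi_k$ and $\re\Phi\ge0$ for $|w|<1/4$. For $k\ge1$ and $s<1/4$ one has $\Phi_ks^k=\pi^{-1}\int_0^{2\pi}\re\Phi(se^{i\phi})e^{-ik\phi}d\phi$. Taking moduli gives Carath\'eodory's inequality,
\begin{equation}
|\Phi_k|\le2\cdot4^k\,\Phi_0 .
\label{e:cara}
\end{equation}

Both $D$ and $\Phi_0$ can be arbitrarily large. We now realize Eq.~\eqref{e:factor} by tests that each fail with a probability bounded away from zero. Early stopping then removes the dependence on both numbers.

\subsection{Implementation with Ramsey runs}
\label{s:implementation}

By Eq.~\eqref{e:ramsey}, a run of duration $2s/R$ succeeds with probability $\sin^2(su+\varphi)$.

Consider first a factor $q_l$. We declare the test passed with probability $\tanh^2(2v_l)$. Otherwise we make one run with $s=2$ and $\varphi=-2u_l$, and pass if it succeeds. By Eq.~\eqref{e:q} this \emph{zero test} is passed with probability $q_l(u)$, and
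\begin{equation}
q_l(u)\le4|u-w_l|^2\le4\,(7/24)^2<1/2 .
\label{e:qsmall}
\end{equation}

For the factor $e^{-\Phi}$ we need a random sign $\sigma=\pm1$ whose mean is exactly $12u$. Let $\alpha=6\pi u$, so that $|\alpha|\le\pi/4$, and recall that
\begin{equation}
\alpha=\sum_{m\ge0}A_m\sin^{2m+1}\alpha,\qquad A_m=\frac{\binom{2m}m}{4^m(2m+1)},
\end{equation}
with $\sum_mA_m=\pi/2$. Draw $m$ with probability $2A_m/\pi$ and make up to $m$ runs with success probability $\sin^2\alpha$. At the first failure, stop and return a uniformly random sign. If all $m$ runs succeed, make one more with success probability $\sin^2(\alpha/2+\pi/4)=(1+\sin\alpha)/2$, and return $+1$ on success and $-1$ otherwise. Then
\begin{equation}
\mathbb E\,\sigma=\frac2\pi\sum_mA_m\sin^{2m+1}\alpha=12u .
\label{e:sign}
\end{equation}
Since $\sin^2\alpha\le1/2$, a sign costs at most two runs on average. Sampling a term of a power series, and producing a zero by a rotated measurement, are both ideas used in Ref.~\cite{DJR}.

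If $\Phi_0=0$ then $\Phi=0$ by Eq.~\eqref{e:cara}, and nothing more is needed. Otherwise let $\gamma_k=\Phi_k/(2\cdot4^k\Phi_0)\in[-1,1]$. In a \emph{series test} we draw $k\ge1$ with probability $2\cdot3^{-k}$, generate $k$ independent signs, and fail with probability $(1+\gamma_k\sigma_1\cdots\sigma_k)/2$. The total probability of failure is
\begin{equation}
\frac12+\sum_{k\ge1}3^{-k}\gamma_k(12u)^k=\frac{\Phi(u)}{2\Phi_0}.
\label{e:series}
\end{equation}
As $|12u|\le1/2$, this is at least $\frac12-\sum_{k\ge1}6^{-k}=\frac3{10}$. By Poisson thinning, a Poisson number of series tests with mean $2\Phi_0$ are all passed with probability $e^{-\Phi(u)}$.

The complete protocol consists of the following steps.
\begin{itemize}
\item[i)] Draw $x$ with probability $m_x/M$, and factorize $f=P_x/m_x$ as in Eq.~\eqref{e:factor}.
\item[ii)] Make the zero tests for $l=1,\dots,D$. At the first failure, return to step i).
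\item[iii)] Draw a Poisson number with mean $2\Phi_0$ and make that many series tests. At the first failure, return to step i). If none fails, output $x$.
\end{itemize}
Steps ii) and iii) accept with probability $f(u)$, so the output has exactly the distribution $P_x(u)$.

We now count the resources. By Eq.~\eqref{e:qsmall}, step ii) uses at most two runs on average. Step iii) makes at most $10/3$ tests on average. A test uses on average $3/2$ signs, and hence at most three runs. A round therefore costs at most $12$ runs on average, for every $x$. By Wald's identity,
\begin{equation}
\mathbb E\,n\le12M\le24e<66 .
\end{equation}
The longest runs have $s=6\pi$, that is, duration $12\pi/R$. The tail bound in Eq.~\eqref{e:runs} is proved in Appendix~\ref{a:tail}, which completes the proof of Result 1.

For the Ising chain with $\kappa=1$ the mean interaction time is below $1230\,N\sqrt\nu/B$; we have not optimized this constant. Because the simulation is exact, the record of the optimal measurement carries the full Fisher information $\nu\mathcal I$. At the critical point and for fixed $\kappa$, this is of the order of the squared mean interaction time. The compressed protocol thus has Heisenberg scaling both in $N$ and in the total time. In Ref.~\cite{BSDK} the Fisher information grows at most linearly with the total time.

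\subsection{Simulation without a narrow window}

To prove Result 2 we first locate $J$, with a schedule of the kind used in Heisenberg-limited phase estimation~\cite{Higgins,KLY}. Suppose that $J$ lies in an interval with center $J_1$ and half-width $\ell$. A run of duration $\pi/(4\ell)$ can be made to succeed with probability
\begin{equation}
\frac12\Big[1+\sin\frac{\pi(J-J_1)}{2\ell}\Big].
\end{equation}
This is at least $3/4$ in the upper third of the interval and at most $1/4$ in the lower third. We make $n$ such runs, discard the lower third if the majority succeed, and discard the upper third otherwise. By Hoeffding's inequality, $J$ is discarded with probability at most $e^{-n/8}$.

Starting from $I$, we repeat this until $\ell\le R/48$, which takes $O(K)$ stages. Number the stages backwards, with $k=1$ for the last one. Stage $k$ then starts with $\ell_k>(3/2)^{k-1}R/48$. With $n_k=\lceil8\ln(2^{k+1}/\epsilon)\rceil$ runs in stage $k$, the probability of losing $J$ is at most $\epsilon/2$. The number of runs is $O(K^2+K\ln(1/\epsilon))$, and the time is
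\begin{equation}
\sum_k\frac{\pi n_k}{4\ell_k}=O\big(R^{-1}\ln(1/\epsilon)\big).
\end{equation}
We now take the final center as $J_0$ and apply Result 1. We abort, with an arbitrary output, after $C\ln(1/\epsilon)$ runs or rounds. By Eq.~\eqref{e:runs} and $M\le2e$, for large enough $C$ this adds at most $\epsilon/2$ to the error. This proves Result 2.

\subsection{Optimality}
\label{s:optimality}

We prove Result 4 by a continuous-time version of the polynomial method~\cite{Beals}. Take any protocol, fix its classical random numbers, defer its measurements, and stop it once its interaction time would exceed $\tau$. Its final state $\ket{\psi(J)}$ is produced by known unitaries, interleaved with evolutions of total duration $\tau$ under Hamiltonians $JG$ with $\|G\|\le1$. Here $G$ is $X\otimes X$ on some pair, or zero, controlled by the earlier outcomes. Hence $\psi$ is an entire function of the coupling, and with $y=\im z$,
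\begin{equation}
\|\psi(z)\|\le e^{\tau|y|},\qquad\|\psi'(z)\|\le\tau e^{\tau|y|}.
\label{e:psi}
\end{equation}
The mean $g(J)$ of an output variable bounded by one in modulus continues to $\bra{\psi(\bar z)}A\ket{\psi(z)}$ with $\|A\|\le1$. It is thus entire, with
\begin{equation}
|g(z)|\le e^{2\tau|y|}.
\label{e:growth}
\end{equation}
This property survives averaging over the random numbers. By Vitali's theorem it also survives limits, so the number of steps need not be bounded.

We also need a way to propagate a bound from a segment. Let $W$ be entire. Suppose that $|W|\le M_1$ on the real segment $[z_0-s,z_0+s]$, and that $|W|\le M_2$ on the disc $|z-z_0|\le(2k+1)^2s$. Then
\begin{equation}
|W(z)|^2\le M_1M_2\quad\text{for }|z-z_0|\le ks .
\label{e:three}
\end{equation}
To see this, apply Hadamard's three-circle theorem to $W(z_0+s(\zeta+\zeta^{-1})/2)$ with radii $1$, $2k+1$ and $(2k+1)^2$. The inner circle maps to the segment, and the outer one maps into the large disc. The middle one maps to an ellipse that encloses the disc of radius $ks$, so the maximum principle gives Eq.~\eqref{e:three}.

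Put $a=B/N$ and $p(J)=\langle\matB\rangle=(1-\cos\theta_1)/2$. For $|J-B|\le a$ we have $J\ge3B/4$, $d_1\ge4a$ and $\omega_1\le(1+2\pi)a<8a$. Therefore
\begin{equation}
p'(J)=\frac{Jd_1^2}{2B\omega_1^3}\ge\frac1{100a}.
\end{equation}
Let $0<r\le a$, and let $\mathcal A$ be the event that the fraction of ones among the $\nu$ outcomes exceeds $p(B)+r/(200a)$. Define
\begin{equation}
\lambda=\frac{\nu r^2}{2\cdot10^4\,a^2}.
\end{equation}
By Hoeffding's inequality, the true probability of $\mathcal A$ is at most $e^{-\lambda}$ on $[B-r,B]$ and at least $1-e^{-\lambda}$ at $B+r$. Let $g(J)$ be the probability that the protocol halts within time $\tau$ with an output in $\mathcal A$. Equations~\eqref{e:growth} and \eqref{e:three}, with $z_0=B-r/2$, $s=r/2$ and $k=3$, give
\begin{equation}
g(B+r)^2\le e^{49\tau r}\max_{B-r\le J\le B}g(J).
\label{e:key}
\end{equation}

Suppose first that the protocol is exact for $|J-B|\le r$ and has mean time $\bar T$ at $J=B+r$. Take $\tau=2\bar T$. Markov's inequality gives $g(B+r)\ge\frac12-e^{-\lambda}$, which exceeds $1/3$ if $\lambda\ge2$. In that case Eq.~\eqref{e:key} yields $98\bar Tr\ge\lambda-\ln9$. Now apply this to $m$ independent executions of the protocol, which multiplies both $\bar T$ and $\lambda$ by $m$, and let $m\to\infty$. For every $\lambda$ we obtain
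\begin{equation}
\bar T\ge\frac\lambda{98r}=\Omega\Big(\frac{\nu r}{a^2}\Big).
\end{equation}
The choice $r=\kappa a/(24\sqrt\nu)$ proves Result 4(a).

Suppose next that the protocol has error $\epsilon$ and worst-case time $T$, and write $L=\ln(1/\epsilon)$. If $\nu\ge2\cdot10^4L$, we can choose $r\le a$ so that $\lambda=L$. Equation~\eqref{e:key} with $\tau=T$ then gives $(1-2\epsilon)^2\le2\epsilon\,e^{49Tr}$. For small $\epsilon$ this means $T\ge c\sqrt{\nu L}/a$, which implies Eq.~\eqref{e:lower} in this range of $\nu$.

For smaller $\nu$ it suffices to show $T\ge cL/a$. Let $g$ now be the mean of $1-2x$, where $x$ is the first output bit, so that $|g-\cos\theta_1|\le2\epsilon$ for $|J-B|\le a$. Consider the entire function
\begin{equation}
W(z)=\omega_1^2(z)\,g(z)^2-(B-z\cos\xi_1)^2 .
\end{equation}
By Eq.~\eqref{e:angles}, $|W|\le256a^2\epsilon$ on $[B-a,B+a]$. By Eq.~\eqref{e:growth}, $|W|\le Ca^2e^{900Ta}$ for $|z-B|\le225a$. At the point $z=Be^{i\xi_1}$, which lies within $7a$ of $B$, we have $\omega_1^2=0$ and thus $|W|=d_1^2\ge16a^2$. Equation~\eqref{e:three} with $s=a$ and $k=7$ gives $e^{900Ta}\ge c/\epsilon$. This completes the proof of Result 4.

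\section{Conclusion}
\label{s:conclusion}

Two qubits and a bounded mean number of Ramsey runs reproduce any measurement on a one-parameter probe exactly, on a window and in a time set by the radius in Eq.~\eqref{e:radius}. For the Ising chain this includes the optimal measurement, so the obstacle noted in Ref.~\cite{BSDK} is specific to matchgate compression. In the local regime the interaction time for $\nu$ repetitions drops from more than $\nu N^2$ to $O(N\sqrt\nu)$, and no number of qubits can improve on this order.

Some questions remain open. When $\nu$ and $1/\epsilon$ both grow, a factor of at most $\sqrt{\ln(1/\epsilon)}$ separates Results 3(b) and 4(b). The factorization in Eq.~\eqref{e:factor} uses a single complex variable, so several unknown parameters call for a different argument. Finally, Appendix~\ref{a:classical} shows that the optimal Ising measurement can still be sampled exactly when the runs have a known reduced visibility, but we have not treated unknown noise.

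\appendix

\section{Tail of the number of runs}
\label{a:tail}

Consider a loop in which each step, conditioned on the past, is the last one with probability at least $p$. Suppose that its cost $S\ge0$, conditioned on the past, obeys $\mathbb E\,e^{\mu S}\le Q$. The cost may be correlated with the decision to stop.

By Jensen's inequality there is a $\mu'\in(0,\mu]$, depending only on $p$, $\mu$ and $Q$, with $\mathbb E\,e^{\mu'S}\le Q^{\mu'/\mu}\le1+p/2$. The event that the loop stops contributes at least $p$ to this mean. The event that it continues therefore contributes at most $1-p/2$. Summing over the position of the last step, the total cost satisfies
\begin{equation}
\mathbb E\,e^{\mu'S_{\rm tot}}\le\sum_{k\ge0}\Big(1-\frac p2\Big)^k\Big(1+\frac p2\Big)\le\frac3p .
\end{equation}

The protocol is built from five such loops. They run over the Ramsey runs within a sign ($p=1/2$), the signs within a series test ($p=2/3$), the series tests ($p=3/10$), the zero tests ($p=1/2$), and the rounds ($p=1/(2e)$). We apply the bound from the innermost loop outwards, multiplying the bounds for steps ii) and iii) within a round. This gives $\mathbb E\,e^{cn}\le C$, and Markov's inequality gives the tail bound in Eq.~\eqref{e:runs}.

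\section{Radius of general probes}
\label{a:probes}

Here we prove Result 5. We measure $z$ from $J_0$ and write $H=H(J_0)$.

\emph{Ground states.} Subtract multiples of the identity from $H$ and $V$ so that the ground energy and its first derivative vanish at $z=0$. At $z=\pm r$ the ground energy is then at least $-\chi r^2/2=-\Delta$, that is, $H\pm rV\ge-\Delta$. With $S=(H+\Delta)^{1/2}$, this says that $\tilde V=rS^{-1}VS^{-1}$ has norm at most one. We can now use perturbation theory for relatively bounded forms~\cite{Kato}. Write
\begin{equation}
H+zV-\zeta=S\Big[\frac{H-\zeta}{H+\Delta}+\frac zr\tilde V\Big]S .
\end{equation}
For $|\zeta|=\Delta/2$ the first term in the bracket is a normal matrix whose eigenvalues have modulus at least $1/4$. For $|z|\le r/8$ it follows that $\|(H+zV-\zeta)^{-1}\|\le8/\Delta$. The projector
\begin{equation}
\Pi(z)=\frac1{2\pi i}\oint_{|\zeta|=\Delta/2}(\zeta-H-zV)^{-1}d\zeta
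\end{equation}
is thus holomorphic and obeys $\|\Pi(z)\|\le4$. By continuity it has rank one. For real $z$ no eigenvalue crosses $\pm\Delta/2$, so $\Pi(z)$ is the ground state.

All three norms coincide on matrices of rank one. Hence $\|\Pi(z)-\Pi(0)\|_2\le5$, and the Schwarz lemma improves this to $40|z|/r$. As $\Pi(0)$ is Hermitian, $\|\Pi-\Pi^\dagger\|_2\le80|z|/r$. Using $\tr\Pi^2=1$ we find
\begin{equation}
\|\Pi\|_1^2=1+\tfrac12\|\Pi-\Pi^\dagger\|_2^2\le1+2\,(40|z|/r)^2 .
\end{equation}
This implies Eq.~\eqref{e:radius} with $R=r/40$.

\emph{Thermal states.} Shift $H$ and $V$ so that $\mathcal Z(z)=\tr e^{-\beta(H+zV)}$ obeys $\mathcal Z(0)=1$ and $\mathcal Z'(0)=0$. For real $|s|\le r$ the hypothesis gives $\ln\mathcal Z(s)\le\beta\chi s^2/2=s^2/r^2$. Every matrix $A$ satisfies $\|e^A\|_1\le\tr e^{(A+A^\dagger)/2}$ (Theorem IX.3.1 of Ref.~\cite{Bhatia}). For $|z|\le r$ we therefore have
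\begin{equation}
|\mathcal Z(z)|\le\|e^{-\beta(H+zV)}\|_1\le\mathcal Z(\re z)\le e^{|z|^2/r^2}.
\end{equation}
The function $\mathcal Z-1$ vanishes to second order at the origin and is bounded by $1+e<4$. By the Schwarz lemma, $|\mathcal Z(z)-1|\le4|z|^2/r^2$. For $|z|\le r/3$ this is below $1/2$, so $|\mathcal Z(z)|^{-1}\le e^{8|z|^2/r^2}$. Thus $\|\rho(z)\|_1\le e^{9|z|^2/r^2}$, which is Eq.~\eqref{e:radius} with $R=r/3$.

\emph{Arbitrary protocols.} With $\psi$ as in Sec.~\ref{s:optimality}, the state continues to $\rho(z)=\ket{\psi(z)}\bra{\psi(\bar z)}$. Its trace equals one by analytic continuation. Equation~\eqref{e:psi} then gives
\begin{align}
\|\rho(z)\|_1&\le\tfrac12\big(\|\psi(z)\|^2+\|\psi(\bar z)\|^2\big)\nonumber\\
&=1+\tfrac12\|\psi(z)-\psi(\bar z)\|^2\nonumber\\
&\le1+2\tau^2y^2e^{2\tau|y|}.
\end{align}
For $|y|\le1/(3\tau)$ this is at most $e^{9\tau^2y^2}$. Partial traces and averages over the random numbers preserve the bound.

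\section{Side computation for the optimal measurement}
\label{a:classical}

Let $x$ be the record of all mode occupations in $\nu$ repetitions. Take $B/2\le J_0\le2B$ and $R=2B/(N\sqrt\nu)$. We show that the protocol can be run with $O(\nu N)$ classical operations on average, with a different absolute constant in place of 66. Real arithmetic, elementary functions and random draws count as single operations.

The $j$th bit takes the value $b\in\{0,1\}$ with probability $p_{j,b}=[1+(1-2b)\cos\theta_j]/2$. By Eqs.~\eqref{e:angles} and \eqref{e:derivative},
\begin{equation}
\frac{d}{dz}\ln p_{j,b}=\frac{B(\cos\theta_j+2b-1)}{z\,\omega_j}.
\label{e:score}
\end{equation}
On the disc $|z-J_0|\le R/2$ we have $|z|\ge B/4\ge d_j/4$. In particular $\sin\theta_j\neq0$, so $p_{j,b}$ has no zeros there. On the same disc $|\omega_j|\ge d_j/2$ and $|\im\theta_j|\le1$, while $|\theta_j'|$ and $|\omega_j'/\omega_j|$ are at most $2/d_j$. The derivative of Eq.~\eqref{e:score} is therefore $O(d_j^{-2})$.

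Summing over all bits and using Eq.~\eqref{e:dj}, we find $\partial_w^2\ln P_x(w)=O(1)$ for $|w|\le1$, uniformly in $x$. With $s_x=\partial_w\ln P_x(0)$ there is thus an absolute constant $C_0$ such that
\begin{equation}
|\ln P_x(w)-\ln P_x(0)-s_xw|\le C_0 .
\end{equation}
We can then replace Eq.~\eqref{e:envelope} by
\begin{equation}
m_x=e^{C_0}P_x(0)\big(e^{s_x}+e^{-s_x}\big).
\end{equation}
These weights bound $|P_x|$ on the unit disc. They also obey $m_x\le e^{2C_0}[P_x(1)+P_x(-1)]$, so $M\le2e^{2C_0}$.

Since $s_x$ is a sum over the bits, $m_x/M$ is a mixture of two explicit product distributions, which takes $O(\nu N)$ operations to sample. There are no zero tests. The function $\Phi=\ln m_x-\ln P_x$ is a constant minus a weighted sum of the $N-2$ functions $\ln p_{j,b}$. Its $k$th Taylor coefficient takes $N\operatorname{poly}(k)$ operations, and $k$ is geometrically distributed. This proves the claim. For the observable $\matB$ alone only $j=1$ occurs, and $O(\nu)$ operations suffice.

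For these measurements the qubits are used only to produce the signs of Eq.~\eqref{e:sign}. Suppose that noise reduces the visibility of a run of duration $6\pi/R$ to a known value $\eta>0$, so that it succeeds with probability $p=(1+\eta\sin\alpha)/2$. The required probability of $\sigma=+1$ is $\frac12+\frac1\pi\arcsin[(2p-1)/\eta]$, which is analytic in $p$ and lies in $[1/4,3/4]$. By Theorem 2 of Ref.~\cite{NP}, a real analytic function from a closed subinterval of $(0,1)$ into $(0,1)$ can be sampled exactly from a $p$-coin, with an exponential tail on the number of tosses. The simulation therefore remains exact. The subroutine for the signs then depends on $\eta$, but not otherwise on $N$ or $\nu$.

\end{document}
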